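\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bj}{\mathbf j}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Singular curves and Wente-type tori in $H_1$]{Constant $p$-mean curvature surfaces with singular curves and Wente-type tori in the Heisenberg group $H_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiu and Liu described constant $p$-mean curvature surfaces in the Heisenberg group $H_1$, locally and away from singular points, by a Li\'enard equation. For nonzero $p$-mean curvature we remove both restrictions. The universal cover of a complete oriented $C^2$ surface with a singular curve is determined by a solution of the semi-discrete modified Korteweg--de Vries equation, and every solution of this equation produces a surface. This extends the classification of Ritor\'e and Rosales, which assumes area-stationarity and corresponds to the constant solutions. Using spectral curves of genus two, we then construct uncountably many non-congruent immersed tori with any given nonzero constant $p$-mean curvature. Thus Wente-type tori exist in $H_1$, and the Pansu sphere is not the only closed $C^2$ immersed surface of constant $p$-mean curvature.
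\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Surfaces of constant $p$-mean curvature in the Heisenberg group arise both in pseudo-hermitian geometry and in the sub-Riemannian isoperimetric problem (cf.\ \cite{CHMY,CHMY12,CL,RR06,RR}). Away from singular points they are governed by ordinary differential equations. This paper determines how the regular pieces fit together along singular curves, and whether they can close up.

We write points of the Heisenberg group $H_1$ as $(w,z)\in\C\times\R$, with $w=x+iy$. The product and the contact form are
\[
(w_1,z_1)\circ(w_2,z_2)=\big(w_1+w_2,\ z_1+z_2-\im(\bar w_1w_2)\big),\qquad \Theta=dz+\im(\bar w\,dw).
\]
Put $\xi=\ker\Theta$ and $T=\partial/\partial z$. We identify a vector of $\xi$ with its projection to $\C$, so that the CR structure $J$ is multiplication by $i$. The adapted metric $\langle\cdot,\cdot\rangle$ is $|dw|^2+\Theta^2$, and $\nabla$ is the connection for which left invariant fields are parallel. Heisenberg rigid motions are generated by left translations and rotations about the $z$-axis.

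Throughout, a \emph{surface} is a $C^2$ immersion $X:\Sigma\to H_1$ of a connected {\bf oriented} $2$-manifold without boundary. It is \emph{complete} if the induced Riemannian metric is complete. A point is \emph{singular} if the tangent plane there is $\xi$, and \emph{regular} otherwise. On the regular part, let $e_1$ be the unit field in $T\Sigma\cap\xi$ such that $(e_1,v)$ is positively oriented whenever $\Theta(v)>0$. Its integral curves are the characteristic curves. With $e_2=Je_1$, the $p$-mean curvature $H$ and the $\alpha$-function are defined by
\[
\nabla_{e_1}e_2=-He_1,\qquad \alpha e_2+T\in T\Sigma .
\]
The surface has \emph{constant $p$-mean curvature} $c$ if $H=c$ on the whole regular part. Up to normalization, this is the notion of \cite{RR}, and for graphs it is the equation $\operatorname{div}N(u)=c$ of \cite{CHMY}. We treat $c\ne0$. After a dilation and possibly a change of orientation, {\bf we assume that $c=1$}.

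The main theorem of Chiu and Liu \cite[Theorem 1.1]{CL} says that such a surface without singular points exists if and only if there is a solution of the Codazzi-like equation of \cite{CHMY12}, that is, of the Li\'enard equation
\begin{equation}\label{lienard}
\alpha_{ss}+6\alpha\alpha_s+4\alpha^3+\alpha=0,\qquad e_1=\partial/\partial s.
\end{equation}
The correspondence is local, and it leads to two freely prescribed invariants $\zeta_1,\zeta_2$ (see also \cite{CLL}). Its model is the relation between pseudospherical surfaces and the sine-Gordon equation. We show that a soliton equation appears in $H_1$ too, once singular curves are allowed. It is the {\bf semi-discrete mKdV equation}
\begin{equation}\label{mkdv}
\dot q_k=\tfrac14(1+q_k^2)(q_{k+1}-q_{k-1}),\qquad k\in\Z,
\end{equation}
for real functions $q_k(t)$ on an open interval $I$. Its $C^1$ solutions are automatically $C^\infty$.

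\begin{thm}\label{main1}
\begin{enumerate}
\item Each solution $q$ of \eqref{mkdv} determines, up to a Heisenberg rigid motion, a simply connected surface $\Sigma(q)$ with $H=1$. Its singular set consists of smooth curves $\Gamma_k(t)$, $k\in\Z$, $t\in I$, and $\Gamma_k(t)$ is joined to $\Gamma_{k+1}(t)$ by a characteristic curve of length
\[
\ell_k(t)=\pi+2(-1)^k\arctan q_k(t).
\]
The surface is complete if $I=\R$ and $q$ is bounded.
\item Conversely, the universal cover of every complete surface with $H=1$ which contains a singular curve is congruent to some $\Sigma(q)$. The solution $q$ is unique up to the transformations generated by
\begin{equation}\label{equiv}
q_k(t)\mapsto q_{k+2}(t),\qquad q_k(t)\mapsto q_k(t+t_0),\qquad q_k(t)\mapsto-q_{-1-k}(-t).
\end{equation}
\end{enumerate}
\end{thm}

Between $\Gamma_k$ and $\Gamma_{k+1}$, the invariant $\zeta_2$ of \cite{CL} equals $\pm q_k/\sqrt{1+q_k^2}$. So \eqref{lienard} describes each strip, and \eqref{mkdv} couples adjacent strips. For a curve $\gamma=(a,h):I\to H_1$, put
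\begin{equation}\label{helix}
X_\gamma(s,t)=\gamma(t)\circ(e^{is},-s)=\big(a+e^{is},\ h-s-\im(\bar ae^{is})\big).
\end{equation}

\begin{thm}\label{main2}
For a complete surface with $H=1$, exactly one of the following holds.
\begin{enumerate}
\item It is a Pansu sphere.
\item It has no singular points. It is then noncompact, and its universal cover is $X_\gamma:\R\times I\to H_1$ for a $C^2$ curve $\gamma$ with $\Theta(\dot\gamma)>2|\dot a|$.
\item Its universal cover is some $\Sigma(q)$. Its regular part and its singular curves are then $C^\infty$. The surface is locally $C^{2,1}$, and it is not $C^3$ near any singular point.
\end{enumerate}
\end{thm}

Case (1) is due to Ritor\'e and Rosales \cite{RR}, and case (2) is a routine global form of the ruling property in \cite{CHMY,RR,CLL}. The new case is (3). Ritor\'e and Rosales \cite[Theorem 6.11]{RR} classified complete surfaces with singular curves under the additional hypothesis of area-stationarity under a volume constraint. This means that characteristic curves meet singular curves orthogonally, which happens exactly when $q$ is constant (Remark \ref{stationary}).

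They also proved that a closed surface satisfying that hypothesis is a Pansu sphere. Without it, the same conclusion is known for rotationally invariant surfaces \cite{RR06} and for surfaces with an isolated singular point \cite{RR}; see the recent account in \cite{FPV}. Genus at least two is excluded by \cite[Theorem E]{CHMY}. This leaves the torus. It was suggested in \cite{CL}, and again in \cite{CLL}, that an analogue of Wente's torus \cite{W} might be found among the surfaces without singular points. No surface in that class is closed, because its characteristic curves are unbounded \cite{RR}. We find the tori in class (3).

\begin{thm}\label{main3}
There exist uncountably many pairwise non-congruent $C^2$ immersed tori in $H_1$ with constant $p$-mean curvature $H=1$. Each has ten closed singular curves and is $C^\infty$ away from them.
\end{thm}

To our knowledge these are the first closed examples other than Pansu spheres. They show that stationarity cannot be weakened to constancy of $H$ in the Alexandrov-type theorem of \cite{RR}. By Theorem \ref{main2}, no such torus is $C^3$. We do not decide whether an embedded one exists.

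Several of our tools are borrowed. The Lax pair of \eqref{mkdv} is that of Ablowitz and Ladik \cite{AL}. The equation is known to describe a motion of equilateral plane polygons \cite{DS,IKMO}; here the vertices are the centers of the circles onto which the characteristic curves project. The representation in Section \ref{secrep} is a second-order version of Sym's formula \cite{S}. Section \ref{sectori} adapts methods developed for tori in $\R^3$ and $S^3$: polynomial Killing fields and spectral curves \cite{PS,H,B}, perturbation to rational periods \cite{EKT,J}, and Whitham deformations \cite{CS}.

\section{The regular part and the singular set}

\subsection{Families of helices}
The following computation is the Jacobi field description of \cite{RR} in coordinates; compare also \cite{CLL}. In \eqref{helix}, the vector $\partial_sX_\gamma$ lies in $\xi$ and equals $ie^{is}$. Moreover,
\begin{equation}\label{f}
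f:=\Theta(\partial_tX_\gamma)=\Theta(\dot\gamma)+2\im(e^{-is}\dot a),\qquad
\langle\partial_tX_\gamma,J\partial_sX_\gamma\rangle=\tfrac12f_s .
\end{equation}
Hence $X_\gamma$ is an immersion exactly where $(f,f_s)\neq(0,0)$, and the regular points are those with $f\ne0$. With respect to $e_1=\partial_s$ we have
\begin{equation}\label{alpha}
H=1,\qquad \alpha=\frac{f_s}{2f}.
\end{equation}
This substitution turns \eqref{lienard} into $f_{sss}+f_s=0$.

Now let $X:\Sigma\to H_1$ be complete with $H=1$. On the regular part, $e_1$ and $\alpha$ are $C^1$. Let $\beta(t)$ be a $C^1$ curve there with $\Theta(\dot\beta)=1$. Write $e_1(\beta(t))=ie^{is_0(t)}$, and define the $C^1$ curve $\gamma$ by $X_\gamma(s_0(t),t)=X(\beta(t))$. Let $s\mapsto\Phi(s,t)$ be the maximal characteristic curve with $\Phi(s_0(t),t)=\beta(t)$.

\begin{lem}\label{leaf}
We have $X\circ\Phi=X_\gamma$, and $\gamma$ is $C^2$. The domain of $\Phi(\cdot,t)$ is the component of $\{f(\cdot,t)>0\}$ containing $s_0(t)$. At a finite end of this interval, $\Phi(\cdot,t)$ converges to a singular point.
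\end{lem}

\begin{proof}
Since $\nabla_{e_1}e_1=e_2$, characteristic curves are horizontal lifts of counterclockwise unit circles. Thus $X\circ\Phi=X_\gamma$. The map $\Phi$ is a $C^1$ local diffeomorphism into the regular part, and $f(s_0(t),t)=1$. So $f>0$ on the domain of $\Phi$, and by \eqref{alpha}
\[
f(s,t)=\exp\Big(2\int_{s_0(t)}^s\alpha(\Phi(r,t))\,dr\Big)
\]
is $C^1$ there. By \eqref{f}, the values of $f$ at three nearby fixed values of $s$ determine $\Theta(\dot\gamma)$ and $\dot a$ linearly. Hence $\gamma$ is $C^2$. At a finite end $s_*$ of its domain, $\Phi(\cdot,t)$ converges by completeness, and the limit is singular by maximality. Therefore $|\alpha|\to\infty$, which forces $f(s_*,t)=0$.
\end{proof}

\subsection{The structure of singular curves}
We use two known results.
\begin{enumerate}
\item[(A)] \cite[Theorem B]{CHMY} On a $C^2$ surface with bounded $H$, a singular point is either isolated in the singular set, or has a neighborhood in which the singular set is a $C^1$ curve passing through it.
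\item[(B)] \cite[Theorem 6.1]{RR} A complete, connected, oriented $C^2$ immersed surface with nonzero constant $H$ and an isolated singular point is a Pansu sphere. Its singular set consists of the two poles.
\end{enumerate}

Near a singular point the surface is a graph $z=u(w)$, on which
\[
\Theta=\langle G,dw\rangle,\qquad G=\nabla u+iw.
\]
On the regular part $|\alpha|=1/|G|$ and $e_1=\pm iG/|G|$. The sign is fixed by the orientation, so it is the same throughout the graph.

Along a singular curve, $dG$ vanishes on the tangent line, so there is a unit vector $e$ orthogonal to the image of $dG$. The symmetry of the Hessian of $u$ gives $\langle dG(e),ie\rangle-\langle dG(ie),e\rangle=2$. Therefore
\begin{equation}\label{dG}
dG(e)=2ie,\qquad \langle dG(ie),e\rangle=0 .
\end{equation}
In particular $e$ is transverse to the curve. We deduce the following form of the extension theorem of \cite{CHMY}.

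\begin{lem}\label{cross}
Let $H=1$. Near a point of a singular curve there is a continuous unit field $E$, transverse to the curve, which equals $e_1$ on one side and $-e_1$ on the other. It generates a continuous local flow. If a characteristic curve in Lemma \ref{leaf} ends on a singular curve, then the corresponding zero of $f(\cdot,t)$ is simple.
\end{lem}

\begin{proof}
Let $r$ be a $C^1$ defining function of the curve. By \eqref{dG}, $G=r\tilde G$ with $\tilde G$ continuous and nonzero, and $\tilde G$ is parallel to $ie$ on the curve. Take $E=i\tilde G/|\tilde G|$. Integral curves of $E$ exist by Peano's theorem. They cross the singular curve at isolated times, and on each side they are helices determined by a point and a direction. So they are unique, and hence depend continuously on the initial point. Finally, along a characteristic curve ending at $s=s_*$, \eqref{dG} gives $|G|\sim2|s-s_*|$. Thus $|f_s/f|=2|\alpha|\sim1/|s-s_*|$, and the zero is simple.
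\end{proof}

Thus $e_1$ points away from a singular curve on both sides, or toward it on both sides. We call the curve a \emph{source} or a \emph{sink} accordingly. An integral curve of $E$ switches from one helix to another at each crossing. Continuing the same helices through the singular curve would change $H$ to $-1$.

\section{The fundamental theorem for surfaces with singular curves}

\subsection{The proof of Theorem \ref{main1} (1)}
Let $q$ solve \eqref{mkdv} and put $\kappa_k=2\arctan q_k\in(-\pi,\pi)$. We look for real functions $\varphi_k$ and curves $\Gamma_k=(w_k,z_k)$ satisfying
\begin{equation}\label{sysk}
\begin{split}
\varphi_{k+1}-\varphi_k&=\kappa_k,\qquad w_{k+1}-w_k=e^{i\varphi_k}+e^{i\varphi_{k+1}},\\
z_{k+1}-z_k&=-\im(\bar w_kw_{k+1})-\kappa_k-\sin\kappa_k-(-1)^k\pi,
\end{split}
\end{equation}
and
\begin{equation}\label{syst}
\begin{split}
\dot\varphi_k&=\tfrac12(q_k+q_{k-1}),\qquad \dot w_k=e^{i\varphi_k}\big(1+\tfrac i2(q_k-q_{k-1})\big),\\
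\dot z_k&=-\im(\bar w_k\dot w_k).
\end{split}
\end{equation}
Solve \eqref{syst} for $k=0$, and define the other terms by \eqref{sysk}. We check that the equations \eqref{syst} for $k$ and for $k+1$ are equivalent.

For $\varphi$, this is the identity $\dot\kappa_k=\frac12(q_{k+1}-q_{k-1})$, which is \eqref{mkdv}. For $w$, put
\begin{equation}\label{center}
a_k=w_k+e^{i\varphi_k}=w_{k+1}-e^{i\varphi_{k+1}},\qquad\theta_k=\tfrac12(\varphi_k+\varphi_{k+1}).
\end{equation}
The equations for $\dot w_k$ and $\dot w_{k+1}$ are both equivalent to
\begin{equation}\label{adot}
\dot a_k=\frac{e^{i\theta_k}}{\cos(\kappa_k/2)}=e^{i\varphi_k}(1+iq_k)=e^{i\varphi_{k+1}}(1-iq_k).
\end{equation}
For $z$, put
\begin{equation}\label{ends}
s_k^-=\varphi_k-(-1)^k\pi,\qquad s_k^+=\varphi_{k+1},
\end{equation}
and define $\gamma_k=(a_k,h_k)$ by $X_{\gamma_k}(s_k^-,t)=\Gamma_k(t)$. Two points $(w,z)$, $(w',z')$ of a helix \eqref{helix}, with parameters $s$ and $s+\delta$, satisfy $z'-z=-\im(\bar ww')-\delta+\sin\delta$. So \eqref{sysk} says that $X_{\gamma_k}(s_k^+,t)=\Gamma_{k+1}(t)$. Let $f_k$ be the function \eqref{f} of $\gamma_k$. By \eqref{adot},
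\[
\Theta(\dot\Gamma_k)=f_k(s_k^-,t)=\Theta(\dot\gamma_k)-2q_k=f_k(s_k^+,t)=\Theta(\dot\Gamma_{k+1}).
\]
This proves the last equivalence. The solution of \eqref{sysk} and \eqref{syst} is determined by the value of $(\varphi_0,w_0,z_0)$ at one time, so it is unique up to a rigid motion.

Let $S_k$ be the closed strip of points $(s,t)$ with $s$ between $s_k^-(t)$ and $s_k^+(t)$. Note that $s_k^+-s_k^-=(-1)^k\ell_k$. We have found
\begin{equation}\label{fk}
f_k=\frac{2\big(\sin(\kappa_k/2)-\sin(s-\theta_k)\big)}{\cos(\kappa_k/2)}.
\end{equation}
In the interior of $S_k$, the variable $s-\theta_k$ ranges over $(-\pi-\kappa_k/2,\kappa_k/2)$ for even $k$, and over $(\kappa_k/2,\pi-\kappa_k/2)$ for odd $k$. So $(-1)^kf_k>0$ there, and $f_k$ has simple zeros on the boundary. Thus $X_{\gamma_k}$ is a smooth immersion of $S_k$, singular exactly along the boundary. Let $\Sigma(q)$ be obtained by gluing $S_{k-1}$ to $S_k$ along $\Gamma_k$ for all $k$.

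The field $E=(-1)^k\partial_s$ on $S_k$ points from $\Gamma_k$ to $\Gamma_{k+1}$. Its limit on $\Gamma_k$ from either side is
\begin{equation}\label{E}
e=(-1)^{k+1}ie^{i\varphi_k},
\end{equation}
which is transverse to $\dot w_k$. Both strips are tangent to $\xi$ along $\Gamma_k$. Locally, therefore, they are graphs over opposite sides of the curve $w_k$, and together they form the graph of a piecewise smooth $C^1$ function $u$.

On either side, $dG(\dot w_k)=0$. Differentiating $\langle G,E\rangle=0$ along the helices gives $dG(e)\perp e$ on the curve. So $e$ is orthogonal to the image of $dG$, and \eqref{dG} holds on each side. The two one-sided differentials of $G$ thus agree on the basis $\dot w_k,e$. Hence $u$ is $C^2$, with locally Lipschitz second derivatives.

Orient $\Sigma(q)$ by $(E,\partial_t)$. Since $\Theta(\partial_t)=f_k$ has sign $(-1)^k$, we get $e_1=(-1)^kE=\partial_s$ on every strip. Therefore $H=1$.

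Finally, use $\varrho=k+(s-s_k^-)/(s_k^+-s_k^-)$ and $t$ to identify $\Sigma(q)$ with $\R\times I$. On $S_k$ the induced metric is positive definite. For each parity of $k$, its coefficients are fixed continuous functions of $\varrho-k,q_{k-1},q_k,q_{k+1}$. If $q$ is bounded, the metric is therefore uniformly equivalent to $d\varrho^2+dt^2$, which is complete when $I=\R$. \qed

\subsection{The proof of Theorem \ref{main1} (2)}
We may assume that $\Sigma$ is simply connected. By (A) and (B), its singular set $\mathcal S$ is a closed subset and a $C^1$ submanifold of dimension one.

\smallskip
{\bf Step 1. Every characteristic curve ends on $\mathcal S$ in both directions.} In Lemma \ref{leaf}, consider the set of $t$ for which $f(\cdot,t)$ has a zero. It is closed, since $f$ is continuous and periodic in $s$. It is open, since $f(\cdot,t)$ then has a simple zero by Lemma \ref{cross}. So the union of $\mathcal S$ and all characteristic curves of finite length is closed, and it is open at its regular points. By Lemma \ref{cross} it contains a neighborhood of $\mathcal S$. Hence it is $\Sigma$. Each characteristic curve runs between consecutive simple zeros of $f$, so its length lies in $(0,2\pi)$.

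The characteristic line field extends continuously to $\Sigma$. Orient it by a unit field $E$, whose flow is complete. Each orbit crosses $\mathcal S$ at a discrete set of times, unbounded in both directions, and meets sources and sinks alternately. By transversality, the first return map $\mathcal R:\mathcal S\to\mathcal S$ is a homeomorphism. Choose a component $\Gamma_0$ of $\mathcal S$ which is a source, and put $\Gamma_k=\mathcal R^k(\Gamma_0)$. Then $E=(-1)^ke_1$ between $\Gamma_k$ and $\Gamma_{k+1}$.

\smallskip
{\bf Step 2. An invariant parameter.} On $\mathcal S$, let $e^{i\varphi}$ be the limit of $e_2$ from the side into which $E$ points. On $\Gamma_k$ we write it as $e^{i\varphi_k}$; then $E$ is given there by \eqref{E}. By transversality, the continuous one-form $\vartheta=\langle e^{i\varphi},dw\rangle$ on $\mathcal S$ has no zeros. We claim that $\mathcal R$ is $C^1$ and preserves $\vartheta$.

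Apply Lemma \ref{leaf} to a short transversal between $\Gamma_k$ and $\Gamma_{k+1}$, and call the resulting curve $\gamma_k=(a_k,h_k)$. It is $C^2$, so the simple zeros $s_k^-,s_k^+$ of $f$ corresponding to $\Gamma_k,\Gamma_{k+1}$ are $C^1$ functions. For suitable determinations of the angles, \eqref{ends} and \eqref{center} hold, and
\[
\kappa_k:=\varphi_{k+1}-\varphi_k=(-1)^k(\ell_k-\pi)\in(-\pi,\pi),
\]
where $\ell_k$ is the length of the characteristic curve. Subtracting the two equations $f(s_k^\pm,t)=0$ gives
\[
\im\big((e^{-i\varphi_k}+e^{-i\varphi_{k+1}})\dot a_k\big)=0.
\]
So $\dot a_k$ is a real multiple of $e^{i\theta_k}$, and it is nonzero because $f(\cdot,t)$ is not constant. Consequently
\[
\langle e^{i\varphi_k},\dot w_k\rangle=\langle e^{i\varphi_k},\dot a_k\rangle
=\langle e^{i\varphi_{k+1}},\dot a_k\rangle=\langle e^{i\varphi_{k+1}},\dot w_{k+1}\rangle\neq0.
\]
The source $\Gamma_0$ was arbitrary, so this proves the claim on all of $\mathcal S$.

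\smallskip
{\bf Step 3. Global coordinates.} Extend local primitives of $\vartheta$ so that they are constant along orbits. By Step 2, the resulting local functions on $\Sigma$ agree up to constants. Simple connectivity yields a continuous function $t$ on $\Sigma$, constant on orbits, with $dt=\vartheta$ on $\mathcal S$. It maps $\Gamma_0$ bijectively onto an open interval $I$.

The union of the orbits through a component of $\mathcal S$ is open. Two such unions are equal or disjoint, because $\mathcal R$ permutes the components. So every orbit meets $\Gamma_0$, and it does so at a single point, since $t$ is injective on $\Gamma_0$. No orbit is closed, for a closed orbit would bound a disc containing a zero of $E$. Hence the flow identifies $\Sigma$ with $\R\times I$.

\smallskip
{\bf Step 4. The equation.} Use $t$ as the parameter, and put $q_k=\tan(\kappa_k/2)$, a $C^1$ function. By Step 2, $\langle e^{i\varphi_k},\dot a_k\rangle=1$, so \eqref{adot} holds. Differentiating $a_k-a_{k-1}=2e^{i\varphi_k}$ gives
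\[
e^{i\varphi_k}(1+iq_k)-e^{i\varphi_k}(1-iq_{k-1})=2i\dot\varphi_ke^{i\varphi_k}.
\]
Thus $\dot\varphi_k=\frac12(q_k+q_{k-1})$, and \eqref{mkdv} follows from $\kappa_k=\varphi_{k+1}-\varphi_k$. The equations for $w_k$ in \eqref{sysk} and \eqref{syst} follow from \eqref{center} and \eqref{adot}. Those for $z_k$ hold because characteristic curves and singular curves are horizontal. Hence $\Sigma=\Sigma(q)$.

The only choices made were the source $\Gamma_0$, the origin of $t$ and the sign of $E$. They give the three transformations in \eqref{equiv}. \qed

\subsection{The proof of Theorem \ref{main2}}
If there is a singular point, then (A), (B) and Theorem \ref{main1} show that the surface is a Pansu sphere or is covered by some $\Sigma(q)$. The regularity in (3) follows from the construction of $\Sigma(q)$. To see that $C^3$ fails, differentiate $\langle G,w'\rangle=0$ twice along a characteristic curve, using $w''=iw'$. At its end on a singular curve, \eqref{dG} gives $d^3u(e_1,e_1,e_1)=-4$. The limits of $e_1$ from the two sides are opposite, so $d^3u$ is discontinuous.

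Suppose there is no singular point. On the universal cover we can write $e_1=ie^{is}$ for a $C^1$ function $s$, and $e_1s=1$. The flow of $e_1$ is complete, so the cover is the product of $\R$ and the level set $\{s=0\}$. This level set is therefore an open arc. Lemma \ref{leaf}, applied to it, gives $\gamma$ with $f>0$ everywhere, that is, $\Theta(\dot\gamma)>2|\dot a|$. The coordinate $z$ is unbounded along each helix, so the surface is noncompact. \qed

\begin{rem}\label{stationary}
By \eqref{syst} and \eqref{E}, $\langle\dot w_k,e\rangle=\pm\frac12(q_k-q_{k-1})$. So the characteristic curves meet all singular curves orthogonally if and only if $q_k$ is independent of $k$. By \eqref{mkdv} it is then also independent of $t$. This recovers the one-parameter family in \cite[Theorem 6.11]{RR}.
\end{rem}

\section{A representation of the surfaces $\Sigma(q)$}\label{secrep}

From now on $I=\R$, and we normalize $(\varphi_0,w_0,z_0)(0)=(0,0,0)$. For $\lambda\in\C^*$ put
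\begin{gather*}
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\bj=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
L(q)=\frac1{\sqrt{1+q^2}}\begin{pmatrix}\lambda&q\\-q&\lambda^{-1}\end{pmatrix},\\
V(q,q^-)=\frac14\begin{pmatrix}\frac12(\lambda^2-\lambda^{-2})&q\lambda+q^-\lambda^{-1}\\-q\lambda^{-1}-q^-\lambda&-\frac12(\lambda^2-\lambda^{-2})\end{pmatrix}.
\end{gather*}
Write $L_k=L(q_k)$ and $V_k=V(q_k,q_{k-1})$. Multiplying out shows that \eqref{mkdv} is equivalent to
\begin{equation}\label{lax}
\dot L_k=V_{k+1}L_k-L_kV_k .
\end{equation}
So there are unique matrices $\Psi_k(t)$, holomorphic in $\lambda\in\C^*$, with
\[
\Psi_{k+1}=L_k\Psi_k,\qquad\dot\Psi_k=V_k\Psi_k,\qquad\Psi_0(0)=1.
\]
They have determinant one. Conjugation by $\bj$ replaces $\lambda$ by $\lambda^{-1}$ in $L$ and $V$, and hence in $\Psi$.

We call $(n,\tau)\in\Z\times\R$ a \emph{period} of $q$ if $q_{k+n}(t+\tau)=q_k(t)$ for all $k,t$. We call it an \emph{antiperiod} if $q_{k+n}(t+\tau)=-q_k(t)$ for all $k,t$.

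\begin{prop}\label{closing}
Suppose that $q$ has an antiperiod. Let $(n,\tau)$ be a period with $n$ even and
\begin{equation}\label{third}
\Psi_n(\tau)=\pm1+O\big((\lambda-1)^3\big).
\end{equation}
Then the immersion of $\Sigma(q)$ is invariant under the shift $(k,s,t)\mapsto(k+n,s,t+\tau)$.
\end{prop}

\begin{proof}
Let $\lambda=e^\eps$ with $\eps$ real, so that all matrices are real. In this proof we identify $x+iy$ with the matrix $x+y\bj$. Then $w\sigma=\sigma\bar w$, and
\begin{align*}
L_k&=\cos(\kappa_k/2)\,e^{\eps\sigma}+i\sin(\kappa_k/2),\\
4V_k&=\sigma\sinh2\eps+i(q_k+q_{k-1})\cosh\eps+\sigma i(q_k-q_{k-1})\sinh\eps .
\end{align*}
Put $R_k=e^{-i\varphi_k/2}\Psi_k$. By \eqref{sysk} and \eqref{syst},
\begin{align*}
R_{k+1}R_k^{-1}&=1+\tfrac\eps2\sigma(w_{k+1}-w_k)+\tfrac{\eps^2}4(1+e^{-i\kappa_k})+O(\eps^3),\\
\dot R_kR_k^{-1}&=\tfrac\eps2\sigma\dot w_k+\tfrac{\eps^2}4i\dot\varphi_k+O(\eps^3).
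\end{align*}
Therefore
\begin{equation}\label{sym}
\Psi_k=e^{i\varphi_k/2}\Big(1+\tfrac\eps2\sigma w_k+\tfrac{\eps^2}4\rho_k+O(\eps^3)\Big),
\end{equation}
where the complex numbers $\rho_k$ satisfy $\rho_0(0)=0$ and
\[
\rho_{k+1}-\rho_k=1+e^{-i\kappa_k}+(\bar w_{k+1}-\bar w_k)w_k,\qquad \dot\rho_k=i\dot\varphi_k+\dot{\bar w}_kw_k .
\]
Comparing imaginary parts with \eqref{sysk} and \eqref{syst}, we get $\im\rho_k=z_k+\varphi_k$ for even $k$.

The difference $\delta=\varphi_{k+n}(t+\tau)-\varphi_k(t)$ is independent of $k$ and $t$. The shift by an antiperiod changes $\varphi$ to $\mathrm{const}-\varphi$, so $\delta=-\delta$. Thus $\varphi_n(\tau)=0$. Now \eqref{third} and \eqref{sym} give $w_n(\tau)=0$ and $z_n(\tau)=0$. As $n$ is even, the shifted functions solve \eqref{sysk} and \eqref{syst} with the same initial value as the original ones. Hence they coincide.
\end{proof}

\section{The construction of Wente-type tori}\label{sectori}

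\subsection{A finite-dimensional family of solutions}
For a function $B(\lambda)$ write $B^*(\lambda)=B(\lambda^{-1})$. Let $\mathcal K$ be the affine space of matrices
\[
\Lambda=\begin{pmatrix}A&B\\B^*&-A\end{pmatrix},\qquad
\begin{aligned}
A&=\lambda^5+\lambda^{-5}+A_3(\lambda^3+\lambda^{-3})+A_1(\lambda+\lambda^{-1}),\\
B&=B_4\lambda^4+B_2\lambda^2+B_0+B_{-2}\lambda^{-2}+B_{-4}\lambda^{-4},
\end{aligned}
\]
with real coefficients. They satisfy $\bj\Lambda\bj^{-1}=-\Lambda(\lambda^{-1})$. Put $\mu=(\lambda-\lambda^{-1})^2$. Then
\[
-\det\Lambda=A^2+BB^*=D(\mu)
\]
for a real monic quintic $D$, which we call the \emph{spectral polynomial} of $\Lambda$. Define
\[
q(\Lambda)=\tfrac12B_4,\qquad q^-(\Lambda)=-\tfrac12B_{-4}.
\]

\begin{lem}\label{killing}
Each $\Lambda\in\mathcal K$ generates a bounded solution $q_k(t)=q(\Lambda_k(t))$ of \eqref{mkdv} on $\Z\times\R$, where $\Lambda_k(t)=\Psi_k(t)\Lambda\Psi_k(t)^{-1}\in\mathcal K$. The matrix $\sigma\Lambda\sigma$ generates $-q_k(t)$, and the transpose of $\Lambda$ generates $-q_{-1-k}(-t)$. Every real monic quintic $D$ with $D>4$ on $[-4,0]$ is a spectral polynomial.
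\end{lem}

\begin{proof}
Write $q,q^-$ for $q(\Lambda),q^-(\Lambda)$, and let $U\Lambda=L(q)\Lambda L(q)^{-1}$. This matrix has the same symmetry under $\bj$ as $\Lambda$, and its entries $\tilde A,\tilde B$ are given by
\begin{align*}
(1+q^2)\tilde A&=(1-q^2)A+q(\lambda B+\lambda^{-1}B^*),\\
(1+q^2)\tilde B&=\lambda^2B-2q\lambda A-q^2B^* .
\end{align*}
The coefficient of $\lambda^5$ in $\tilde A$ is $1$, and the term $\lambda^6$ in $\tilde B$ cancels. So $U\Lambda\in\mathcal K$. The coefficients of $\lambda^{-4}$ and $\lambda^4$ in $\tilde B$ give
\begin{equation}\label{shift}
q^-(U\Lambda)=q,\qquad 2(1+q^2)\,q(U\Lambda)=B_2-2qA_3+2q^2q^- .
\end{equation}
Transposition preserves $\mathcal K$ and replaces $(q,q^-)$ by $(-q^-,-q)$. The transpose of $L(q)$ is $L(-q)$. Hence transposition conjugates $U$ to the map $\Lambda\mapsto L(q^-)^{-1}\Lambda L(q^-)$, which is the inverse of $U$ by \eqref{shift}.

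Next consider the equation $\dot\Lambda=[V(q,q^-),\Lambda]$. With $v=q\lambda+q^-\lambda^{-1}$, it reads
\[
4\dot A=vB^*+v^*B,\qquad 4\dot B=(\lambda^2-\lambda^{-2})B-2vA .
\]
The terms $\lambda^{\pm5}$ in the first equation and $\lambda^{\pm6}$ in the second cancel. So this is a vector field on $\mathcal K$. Both $U$ and its flow preserve $D$. On $|\lambda|=1$ we have $|A|^2+|B|^2=D$, so the matrices with a given $D$ form a compact set, and the flow is complete.

The coefficient of $\lambda^4$ in $\dot B$ gives $8\dot q=B_2-2qA_3-2q^-$. Together with \eqref{shift}, this yields
\[
\dot q=\tfrac14(1+q^2)\big(q(U\Lambda)-q^-\big).
\]
Equivalently, \eqref{lax} holds for the triple $q^-,q,q(U\Lambda)$. It follows that $U$ commutes with the flow. Then $\Lambda_k(t)=U^k\Lambda(t)$ has the required properties. Conjugation by $\sigma$ changes the sign of $B$ and commutes with $U$ and the flow, while transposition reverses both. This gives the second assertion.

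For the last one, take $A=\lambda^5+\lambda^{-5}$. Then $D(\mu)-A^2$ is a real polynomial of degree at most four in $\lambda^2+\lambda^{-2}$. It is positive on $|\lambda|=1$, where $\mu\in[-4,0]$. By the Fej\'er--Riesz theorem it equals $b(\lambda^2)b(\lambda^{-2})$ for a real polynomial $b$ of degree at most four. Take $B=\lambda^{-4}b(\lambda^2)$.
\end{proof}

\subsection{The spectral curve and the closing conditions}
Let $D$ be a real monic quintic with simple roots and $D(0)\ne0$. Let $\mathcal C$ be the compact Riemann surface of genus two defined by
\[
\nu^2=\mu D(\mu).
\]
Denote by $o$ the branch point $\mu=0$, where $\mu^{1/2}$ is a local coordinate. Denote by $\infty_\pm$ the points where $\nu\sim\pm\mu^3$. ``Even'' and ``odd'' on $\mathcal C$ refer to $\nu\mapsto-\nu$. A \emph{differential of type $(n,\tau)$} is one of the form
\[
\omega=\frac{\mu P(\mu)\,d\mu}{\nu},\qquad P\text{ a real polynomial},\quad\deg P\le2,
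\]
such that
\[
\omega=\Big(\frac\tau8+\frac n{2\mu}+O(\mu^{-2})\Big)d\mu\quad\text{at }\infty_+ .
\]
The factor $\mu$ makes $\omega$ vanish to second order at $o$. This is what produces \eqref{third}.

\begin{prop}\label{spectral}
Let $\Lambda\in\mathcal K$ have spectral polynomial $D$ as above, and let it generate $q$. Let $\omega\ne0$ be of type $(n,\tau)$, where $n\geq0$ is an integer, and let $m\in\{0,1\}$ be the parity of $n$. Suppose that all integrals of $\omega+\frac m2\frac{d\mu}\mu$ over closed curves lie in $2\pi i\Z$.
\begin{enumerate}
\item If $m=0$, then $(n,\tau)$ is a period of $q$ and \eqref{third} holds. Moreover, $\Psi_n(\tau)=c_0(\lambda)+c_1(\lambda)\Lambda$ for scalar holomorphic functions with $c_1\not\equiv0$.
\item If $m=1$, then $(n,\tau)$ is an antiperiod of $q$.
\end{enumerate}
\end{prop}

\begin{proof}
Near $o$, the function $p=\int_o\omega$ is odd and is $O(\mu^{3/2})$. By hypothesis, $g=\mu^{m/2}e^p$ continues to a single-valued holomorphic function on $\mathcal C\setminus\{\infty_\pm\}$, and
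\[
g(\mu,\nu)\,g(\mu,-\nu)=(-\mu)^m.
\]
Splitting it into even and odd parts, we can write $g=\mu^mg_0(\mu)+\nu g_1(\mu)$ with $g_0,g_1$ entire. Define a matrix holomorphic on $\C^*$ by
\[
M=(\lambda-\lambda^{-1})^mg_0+(\lambda-\lambda^{-1})^{1-m}g_1\Lambda .
\]
It commutes with $\Lambda$ and satisfies
\begin{equation}\label{M}
\det M=(-1)^m,\qquad\bj M\bj^{-1}=(-1)^mM(\lambda^{-1}).
\end{equation}
We claim that $\Psi_n(\tau)=\pm\sigma^mM$.

Near $\lambda=\infty$, let $\eta$ be the square root of $D(\mu)$ with $\eta\sim\lambda^5$. By a \emph{unit} we mean a function holomorphic and nonzero at $\lambda=\infty$. The matrix $\lambda^{-5}\Lambda_k(t)$ is holomorphic at $\infty$, with value $\sigma$. So $\Lambda_k=\eta F_k\sigma F_k^{-1}$, where $F_k(t)$ is smooth in $t$, holomorphic near $\infty$, equal to $1$ at $\infty$, and of determinant one. By compactness the neighborhood of $\infty$ can be chosen independently of $k$ and $t$.

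The matrices
\[
F_{k+1}^{-1}L_kF_k\qquad\text{and}\qquad F_k^{-1}V_kF_k-F_k^{-1}\dot F_k
\]
commute with $\sigma$, so they are diagonal. The upper entry of the first is $\lambda$ times a unit. The upper entry of the second is $\lambda^2/8+O(1)$, because the coefficient of $\lambda$ in $V_k$ and any commutator with $\sigma$ are off-diagonal. It follows that
\[
\Psi_n(\tau)=F_n(\tau)\diag(b,b^{-1})F_0(0)^{-1},\qquad b=\lambda^ne^{\tau\lambda^2/8}\cdot(\text{unit}).
\]
On the other hand,
\[
M=F_0(0)\diag\big(\tilde b,(-1)^m\tilde b^{-1}\big)F_0(0)^{-1},\qquad
\tilde b=\frac{g\big(\mu,(\lambda-\lambda^{-1})\eta\big)}{(\lambda-\lambda^{-1})^m}.
\]
Here $g$ is evaluated near $\infty_+$, and the type of $\omega$ shows that $\tilde b$ is also $\lambda^ne^{\tau\lambda^2/8}$ times a unit.

Hence $N=\Psi_n(\tau)M^{-1}$ extends holomorphically to $\infty$, with a diagonal value there. By \eqref{M}, $\bj N\bj^{-1}=(-1)^mN(\lambda^{-1})$, so $N$ also extends to $0$. It is therefore a constant diagonal matrix, with $\bj N\bj^{-1}=(-1)^mN$ and $\det N=(-1)^m$. Thus $N=\pm\sigma^m$, as claimed.

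Consequently $\Lambda_n(\tau)=\sigma^m\Lambda\sigma^m$, which gives the period or antiperiod by Lemma \ref{killing}. If $m=0$, then
\[
g_0=\cosh p=1+O(\mu^3),\qquad g_1=\nu^{-1}\sinh p=O(\mu),\qquad g_1\not\equiv0.
\]
Since $\mu=O((\lambda-1)^2)$, the remaining assertions follow.
\end{proof}

\subsection{The solution of the period problem}

\begin{prop}\label{periods}
There is a real monic quintic $D$, with simple roots and $D(0)>0$, whose curve carries differentials $\omega_1$ of type $(5,\tau_1)$ and $\omega_2$ of type $(0,\tau_2)$, with $\tau_2\ne0$, such that all integrals of $\omega_1+\frac12\frac{d\mu}\mu$ and of $\omega_2$ over closed curves lie in $2\pi i\Z$.
\end{prop}

\begin{proof}
Consider triples $(D,P_1,P_2)$ for which $\omega_j=\mu P_j\,d\mu/\nu$ has type $(n_j,\tau_j)$, where $n_1=5$, $n_2=0$, and the $\tau_j$ are free. If $D=\mu^5+d_4\mu^4+\cdots$ and $P=p_2\mu^2+p_1\mu+p_0$, then $\tau=8p_2$ and $n=2p_1-p_2d_4$. So these triples form a real manifold $\mathcal P$ of dimension $5+2+2=9$.

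\smallskip
{\bf Step 1. An explicit starting point.} Put $K_l=\int_0^1x^l\big(x(1-x^5)\big)^{-1/2}dx>0$, and take
\begin{equation}\label{base}
D=\mu^5+1,\qquad P_1=\tfrac52\mu,\qquad P_2=\mu^2+K_3/K_1 .
\end{equation}
This is a point of $\mathcal P$. Call its differentials $\omega_1^0,\omega_2^0$. We have
\[
\omega_1^0+\frac12\frac{d\mu}\mu=d\log(\mu^3+\nu),
\]
so the condition on $\omega_1$ holds.

Let $\zeta=e^{2\pi i/5}$. The five cycles lying over the segments from $0$ to the branch points $-\zeta^l$ generate the first homology group $\mathcal L$ of $\mathcal C$, since the complement of their union consists of two discs. On such a segment, $\mu=-\zeta^lx$ and $\nu=\pm i\zeta^{3l}\sqrt{x(1-x^5)}$ with $0\le x\le1$. The integral of $\omega_2^0$ over the corresponding cycle is
\[
\pm2i\Big(K_3\zeta^l+\frac{K_3}{K_1}K_1\zeta^{-l}\Big)=\pm4iK_3\cos\frac{2\pi l}5 .
\]
Thus all periods of $\omega_2^0$ are purely imaginary.

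\smallskip
{\bf Step 2. The period map is a submersion.} Identify cycles on nearby curves by continuity. The involution $(\mu,\nu)\mapsto(\bar\mu,\bar\nu)$ acts on $\mathcal L\cong\Z^4$; denote this action by $\beta\mapsto\bar\beta$. Let $\mathcal H$ be the space of homomorphisms $\chi:\mathcal L\to\C$ with $\chi(\bar\beta)=\overline{\chi(\beta)}$. Its real dimension is four. The residues of $\omega_1$ are constant on $\mathcal P$, and those of $\omega_2$ vanish. So near \eqref{base} the formulas
\[
\chi_1(\beta)=\int_\beta\omega_1-\int_\beta\omega_1^0,\qquad\chi_2(\beta)=\int_\beta\omega_2
\]
define a smooth map $\Pi=(\chi_1,\chi_2)$ into $\mathcal H^2\cong\R^8$. We show that $\ker d\Pi$ has dimension at most one at \eqref{base}.

Let $(\delta D,\delta P_1,\delta P_2)$ lie in this kernel. The variations at fixed $\mu$,
\[
\delta\omega_j=\Big(\delta P_j-\frac{P_j\,\delta D}{2D}\Big)\frac{\mu\,d\mu}\nu ,
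\]
have no periods and no residues. Hence $\delta\omega_j=dY_j$ for odd meromorphic functions $Y_j$. These have at most simple poles at the roots of $D$ and at $\infty_\pm$, have no other poles, and vanish to order at least three at $o$. Therefore $Y_j=\mu^2Q_j(\mu)/\nu$ for polynomials $Q_j$ of degree at most two. The equation $\delta\omega_j=dY_j$ becomes
\begin{equation}\label{whitham}
2D\,\delta P_j-P_j\,\delta D=(3Q_j+2\mu Q_j')D-\mu Q_jD' .
\end{equation}
In particular $P_j\,\delta D\equiv\mu Q_jD'\pmod D$. Since $\mu D'$ is prime to $D$, the quintic $D$ divides $Q_1P_2-Q_2P_1$. This polynomial has degree at most four, so it vanishes.

At \eqref{base}, $P_1$ and $P_2$ are coprime and $\deg P_2=2$. Hence $Q_j=CP_j$ for a single constant $C$. As $P_1$ is prime to $D$ and $\deg\delta D\le4$, we obtain $\delta D=C(\mu D'-5D)=-5C$. So $C$ is real, and by \eqref{whitham} it determines $\delta P_1$ and $\delta P_2$. Thus $d\Pi$ has rank eight.

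\smallskip
{\bf Step 3. Rational periods.} By Step 2, the image under $\Pi$ of any small neighborhood of \eqref{base} contains a neighborhood of $(0,\chi_2^0)$, where $\chi^0_2$ is purely imaginary by Step 1. The purely imaginary elements of $\mathcal H$ are the maps $2\pi i\chi$ with $\chi$ real and $\chi(\bar\beta)=-\chi(\beta)$. These are linear equations with integer coefficients, so their rational solutions are dense among their real solutions.

Hence there are triples arbitrarily near \eqref{base} for which $\chi_1=0$ and $\chi_2$ takes values in $2\pi i\mathbb Q$. For these, $D(0)>0$ and $\tau_2$ is close to $8$. Multiplying $\omega_2$ by a common denominator finishes the proof.
\end{proof}

\subsection{The proof of Theorem \ref{main3}}
Take $D,\omega_1,\omega_2$ from Proposition \ref{periods}, and put $D_r(\mu)=r^5D(\mu/r)$ for $r>0$. The map $(\mu,\nu)\mapsto(\mu/r,\nu/r^3)$ is an isomorphism from the curve of $D_r$ onto that of $D$. The pull-backs of $\omega_1,\omega_2$ have types $(5,\tau_1/r)$ and $(0,\tau_2/r)$, and they satisfy the same integrality conditions.

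Since $D(0)>0$, there is $r_0$ such that $D_r>4$ on $[-4,0]$ for all $r>r_0$. For such $r$, Lemma \ref{killing} gives $\Lambda\in\mathcal K$ with spectral polynomial $D_r$, and a solution $q$ generated by it.

Apply Proposition \ref{spectral} to the pull-backs of $\omega_1$, $2\omega_1$ and $\omega_2$. We find that $(5,\tau_1/r)$ is an antiperiod of $q$, and that
\[
(10,\,2\tau_1/r)\qquad\text{and}\qquad(0,\,\tau_2/r)
\]
are periods satisfying \eqref{third}. By Proposition \ref{closing}, the immersion of $\Sigma(q)$ is invariant under both shifts. In the coordinates $(\varrho,t)$ they are linearly independent translations of $\R^2$. The quotient is an oriented torus, $C^2$ immersed with $H=1$. Its singular set consists of the ten closed curves $\Gamma_0,\dots,\Gamma_9$, and it is $C^\infty$ elsewhere.

It remains to show that different values of $r$ give non-congruent tori. Suppose that $\Lambda$ and $\tilde\Lambda$, with spectral polynomials $D_r$ and $D_{\tilde r}$, give tori with congruent universal covers. By Theorem \ref{main1}, their solutions differ by the transformations \eqref{equiv}. These are induced by $U^2$, the flow and transposition, none of which changes the spectral polynomial. So we may assume that $\Lambda$ and $\tilde\Lambda$ generate the same $q$, and hence the same $\Psi$.

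Put $\tau=\tau_2/r$ and $\tilde\tau=\tau_2/\tilde r$. Both are periods of $V_0(t)$, so
\[
\Psi_0(\tau)\Psi_0(\tilde\tau)=\Psi_0(\tau+\tilde\tau)=\Psi_0(\tilde\tau)\Psi_0(\tau).
\]
By Proposition \ref{spectral} (1), $\Lambda$ and $\tilde\Lambda$ commute. They are traceless, so one is the other times a rational function of $\lambda$. Hence $D_{\tilde r}(\mu)/D_r(\mu)$ is the square of a rational function of $\lambda$. The roots of $D_r$ and $D_{\tilde r}$ are simple and avoid the critical values $0,-4$ of $\mu(\lambda)$. So both have only simple zeros in $\lambda\in\C^*$, and these zeros must coincide. Therefore $D_r=D_{\tilde r}$, and evaluating at $\mu=0$ gives $r=\tilde r$. \qed

\begin{thebibliography}{99}

\bibitem{AL} M. J. Ablowitz and J. F. Ladik, \emph{Nonlinear differential-difference equations}, J. Math. Phys. 16 (1975), 598--603.

\bibitem{B} A. I. Bobenko, \emph{All constant mean curvature tori in $\R^3$, $S^3$, $H^3$ in terms of theta-functions}, Math. Ann. 290 (1991), 209--245.

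\bibitem{CS} E. Carberry and M. U. Schmidt, \emph{The prevalence of tori amongst constant mean curvature planes in $\R^3$}, arXiv:1407.7986.

\bibitem{CHMY} J.-H. Cheng, J.-F. Hwang, A. Malchiodi and P. Yang, \emph{Minimal surfaces in pseudohermitian geometry}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 129--177.

\bibitem{CHMY12} J.-H. Cheng, J.-F. Hwang, A. Malchiodi and P. Yang, \emph{A Codazzi-like equation and the singular set for $C^1$ smooth surfaces in the Heisenberg group}, J. Reine Angew. Math. 671 (2012), 131--198.

\bibitem{CLL} H.-L. Chiu, S.-H. Lai and H.-F. Liu, \emph{On invariants of constant $p$-mean curvature surfaces in the Heisenberg group $H_1$}, SIGMA 21 (2025), 011.

\bibitem{CL} H.-L. Chiu and H.-F. Liu, \emph{A characterization of constant $p$-mean curvature surfaces in the Heisenberg group $H_1$}, Adv. Math. 405 (2022), 108514.

\bibitem{DS} A. Doliwa and P. M. Santini, \emph{Integrable dynamics of a discrete curve and the Ablowitz--Ladik hierarchy}, J. Math. Phys. 36 (1995), 1259--1273.

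\bibitem{EKT} N. M. Ercolani, H. Kn\"orrer and E. Trubowitz, \emph{Hyperelliptic curves that generate constant mean curvature tori in $\R^3$}, in: Integrable Systems, Progr. Math. 115, Birkh\"auser, 1993.

\bibitem{FPV} M. Fogagnolo, A. Pinamonti and S. Verzellesi, \emph{Unexpected phenomena for mean curvature functionals in the Heisenberg group}, arXiv:2605.29912.

\bibitem{H} N. J. Hitchin, \emph{Harmonic maps from a $2$-torus to the $3$-sphere}, J. Differential Geom. 31 (1990), 627--710.

\bibitem{IKMO} J. Inoguchi, K. Kajiwara, N. Matsuura and Y. Ohta, \emph{Explicit solutions to the semi-discrete modified KdV equation and motion of discrete plane curves}, arXiv:1108.1328.

\bibitem{J} C. Jaggy, \emph{On the classification of constant mean curvature tori in $\R^3$}, Comment. Math. Helv. 69 (1994), 640--658.

\bibitem{PS} U. Pinkall and I. Sterling, \emph{On the classification of constant mean curvature tori}, Ann. of Math. (2) 130 (1989), 407--451.

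\bibitem{RR06} M. Ritor\'e and C. Rosales, \emph{Rotationally invariant hypersurfaces with constant mean curvature in the Heisenberg group $\mathbb H^n$}, J. Geom. Anal. 16 (2006), 703--720.

\bibitem{RR} M. Ritor\'e and C. Rosales, \emph{Area-stationary surfaces in the Heisenberg group $\mathbb H^1$}, Adv. Math. 219 (2008), 633--671.

\bibitem{S} A. Sym, \emph{Soliton surfaces and their applications}, in: Lecture Notes in Phys. 239, Springer, 1985, 154--231.

\bibitem{W} H. C. Wente, \emph{Counterexample to a conjecture of H. Hopf}, Pacific J. Math. 121 (1986), 193--243.

\end{thebibliography}

\end{document}
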